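\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\ins}{\operatorname{int}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\square$\par\medskip}
\begin{document}
\begin{frontmatter}

\title{Diverging clusters of solidary spins and the zero-temperature singularity of the $\pm J$ Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Edwards-Anderson $\pm J$ model on the square lattice is proved not to remain a short-range paramagnet down to zero temperature. The mean number of spins that are almost solidary with a given spin diverges when the size grows and the temperature vanishes, however the two limits are taken. The spin-glass susceptibility therefore diverges too. On periodic lattices of even side, the mean size of the exact clusters of solidary spins is also shown to diverge. The singularity is traced to the symmetry between the two sublattices of plaquettes. No numerical input or scaling hypothesis is used.
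\end{abstract}
\end{frontmatter}

\section{Introduction}

The two-dimensional Edwards-Anderson (EA) model \cite{EA} with a bimodal distribution of bonds is generally believed to have a phase transition at $T_c=0$ \cite{HY,Houdayer}. This belief has two parts: correlations are short-ranged at each $T>0$, and they cease to be so as $T\to0$. For Gaussian bonds, the ground state of a finite sample is unique up to a global flip, so its spins are perfectly correlated. For bimodal bonds the ground states have extensive entropy, and nothing obvious prevents them from forming a paramagnet.

Rom\'a, Nieto, Ramirez-Pastor and Vogel \cite{RNRV} approached the question through the clusters of solidary spins (CSS), whose members keep their relative orientation in all ground states \cite{Barahona}. From these they built an order parameter $\Phi$, and inferred $T_c=0$ from a collapse of its cumulant for up to $144$ spins. Later simulations indicate that the CSS are fractal, with a power-law size distribution \cite{Hartmann,Roma10}, and that there is spin-glass order at $T=0$ \cite{Jorg,THM}. The closest rigorous results concern other quantities. Chatterjee \cite{Chatterjee} bounded from below the sensitivity of Gaussian ground states to boundary conditions, and Berger and Tessler \cite{BT} studied percolation of the broken bonds of a single configuration. We know of no proof that the susceptibility, or the mean CSS size, of the $\pm J$ model is unbounded.

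This paper has three aims: a) to prove that the susceptibility diverges as $T\to0$, including when the thermodynamic limit is taken first; b) to prove that the mean size of the CSS diverges; and c) to identify the mechanism behind both facts. This establishes the second part of the belief above. The first part, the absence of order at $T>0$, is not proved here.

Two known ideas are essential. One is Seb\H o's theorem on minimum joins \cite{Sebo}. The other is the Imry-Ma argument \cite{IM}, made rigorous by Aizenman and Wehr \cite{AW} and recently applied to the sublattice symmetry of the hard-core model \cite{ACHP}.

Section 2 contains the model and the tools. The two theorems are stated and proved in Section 3, and Section 4 gives the conclusions.

\section{Model and basic definitions}

Spins $s_i=\pm1$ occupy the $N=L\times L$ sites of a square lattice with periodic or free boundaries, and
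\begin{equation}
H=\sum_{\langle i,j\rangle}J_{ij}s_is_j ,
\end{equation}
where the $J_{ij}=\pm1$ are independent fair signs. Thermal and sample averages are written $\langle\ldots\rangle$ and $[\ldots]$. At $T=0$ the thermal average is uniform over ground states.

The parameter of Ref.~\cite{RNRV} is
\[
\Phi=\frac1{N_I}\sum_{\kappa=1}^n\Big|\sum_{j\in\Gamma_\kappa}s_j^*s_j\Big|,
\]
where $\Gamma_1,\dots,\Gamma_n$ are the CSS, $N_I\le N$ is their total size and $s^*$ is a ground state. A sum of independent signs has mean modulus at least $1$, so $\langle\Phi\rangle\ge n/N$ even at $T=\infty$. Given the law $[n]\approx0.03N$ reported there, small clusters keep $\Phi$ away from zero in the paramagnet. We therefore use a quantity that weights clusters by their size:
\begin{equation}
S_\varepsilon(L,T)=\frac1N\Big[\#\{(i,j):|\langle s_is_j\rangle|\ge1-\varepsilon\}\Big].
\end{equation}
Thus $S_0(L,0)$ is the mean size of the CSS of a given spin, a non-solidary spin counting as a cluster of size one. The spin-glass susceptibility obeys
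\begin{equation}
\chi(L,T)=\frac1N\sum_{i,j}[\langle s_is_j\rangle^2]\ge(1-\varepsilon)^2S_\varepsilon(L,T).
\end{equation}

\head{Joins.}
Plaquettes are the vertices of the dual lattice, and each bond is identified with the dual edge that crosses it. We color the plaquettes as a chessboard, with the origin $0$ white. For a set $D$ of plaquettes, $\partial D$ is the set of bonds between $D$ and its complement. We write $X^v=X\triangle\{v\}$, $X^{uv}=(X^u)^v$, and $B_\ell$ for the box of radius $\ell$.

An \emph{$X$-join} is a set of edges whose vertices of odd degree are exactly those of $X$. It meets $\partial D$ in a number of edges congruent to $|X\cap D|$ modulo $2$. The minimum size of an $X$-join is $\tau(X)$. If $U$ is the set of frustrated plaquettes, the broken (unsatisfied) bonds of any spin configuration form a $U$-join \cite{Barahona}. We use the following result.

\head{Seb\H o's theorem \cite{Sebo} (see also \cite{Kita}).}
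\emph{In a finite connected bipartite multigraph, let $Y$ be a vertex set of odd size and put $h(v)=\tau(Y^v)$. Then $h$ changes by exactly $\pm1$ along every edge. Let $D$ be a connected component of a set $\{h\le k\}$. For every vertex $u$, every minimum $Y^u$-join has no edge in $\partial D$ if $u\in D$, and exactly one otherwise.}

\medskip
We call these components \emph{basins}. Each edge lies in the boundary of exactly one basin, so $h(u)$ is the number of basins that do not contain $u$.

\head{Contours.}
A \emph{height function} is an integer function of the plaquettes that changes by $\pm1$ across every bond. Around a site, its values are $(k,k+1,k+2,k+1)$ or $(k,k+1,k,k+1)$. Join the two bonds that bound a lowest plaquette, and join the other two. After rounding corners, this splits the bonds into disjoint simple curves, the \emph{contours}. Each has the higher values on one fixed side, and the lower plaquettes of consecutive bonds lie in one basin. For $h$ as in Seb\H o's theorem this gives:

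\smallskip
(C1) The contour through a bond with lower plaquette $v$ lies in the boundary of a basin containing $v$. No minimum $Y^v$-join meets it.

(C2) A contour $\gamma$ enclosing a planar region $\ins\gamma$ has its higher side inside if $|Y\cap\ins\gamma|$ is even, and outside otherwise.

\smallskip
Indeed, $|Y^v\cap\ins\gamma|$ is even by (C1), and $v$ is inside exactly when the inside is lower.

A height function on $\Z^2$ is \emph{tame} if all its contours are finite and finitely many surround each plaquette. A plaquette surrounded by none is \emph{free}. All free plaquettes have the same height. Every infinite self-avoiding dual path contains a free plaquette: either its starting point, or its first plaquette outside the outermost contour around that point.

\head{Packings.}
Let $U\subset\Z^2$ contain each plaquette independently with probability $1/2$, and let $M$ be a random $U$-join. A \emph{cell} is a finite set of plaquettes connected through sides or corners, such as the interior of a finite contour. It is \emph{odd} if $|U\cap D|$ is odd.

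A \emph{packing} gives the cells weights $y_D(U)\ge0$, measurable and covariant under translations by $2\Z^2$, such that the \emph{load} $\sum_{D:\,e\in\partial D}y_D$ of every bond $e$ is at most $1$. It is \emph{tight} if, almost surely (a.s.), every bond of $M$ has load $1$ and $|M\cap\partial D|\le1$ whenever $y_D>0$. Its \emph{depth} and \emph{response} at $v$ are
\begin{equation}
d_y(v)=\sum_{D\ni v}y_D,\qquad r_y(U,v)=\sum_{D\ni v}(-1)^{|U\cap D|}y_D .
\end{equation}
The total weight of the odd cells is a lower bound on the number of broken bonds. The response is the change of this bound when the frustration of $v$ is reversed.

\section{Results}

\head{Theorem 1.}
\emph{Let $0<\varepsilon<1$. With periodic or free boundaries, $S_\varepsilon(L_k,T_k)\to\infty$ for all sequences $L_k\to\infty$ and $T_k\to0$, where $T_k=0$ is allowed. In particular,}
\begin{equation}
\lim_{T\to0}\,\liminf_{L\to\infty}\chi(L,T)=\infty .
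\end{equation}

\head{Theorem 2.}
\emph{With periodic boundaries, let $R_L$ be the largest distance reached from a given spin along bonds that are satisfied in every ground state. Then $[R_L]\to\infty$ as $L\to\infty$ through even values. Hence the mean CSS size $S_0(L,0)\ge[R_L]$ diverges.}

\medskip
Both proofs end by contradicting the following inequality, which is our version of the Aizenman-Wehr argument.

\head{Lemma 1.}
\emph{If $y,y'$ are tight packings with integrable depths, then a.s.}
\[
r_y(U,0)+r_{y'}(U^0,0)\le0 .
\]

\head{Proof.}
Otherwise there is an indicator $g(U)$, depending only on some box $B_a$, with
\[
\alpha=\E\,g(U)\big(r_y(U,0)+r_{y'}(U^0,0)\big)>0 .
\]
Let $\Lambda$ be a square of side $(2a+2)m$ containing $m^2$ disjoint windows $v+B_a$, with centers $v\in(2a+2)\Z^2$. Write $g_v$ for the translate of $g$. Fix $K$ and put $\delta=K/m$. Given $U$, place each center in a set $A$ independently with probability $\delta g_v(U)$, and let $U'=U\triangle A$.

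The law of $U'$ has density $\prod_v\big(1-\delta g_v(U')+\delta g_v(U'^{\,v})\big)$ with respect to that of $U$. Its second moment is at most $(1+\delta^2)^{m^2}\le e^{K^2}$. So events whose probability vanishes as $m\to\infty$ for $U$ also have vanishing probability for $U'$. Given $U'$, the centers belong to $A$ independently, with probabilities $\delta g_v(U'^{\,v})(1+O(\delta))$.

Let $V(y,X)$ be the total weight of the cells $D\subset\Lambda$ with $|X\cap D|$ odd. Consider the number of bonds of $M$ that touch $\Lambda$. It is at least $V(\tilde y,U)$ for any weights $\tilde y$ of load at most $1$. By tightness it is at most $V(y(U),U)+b_y(U)$, where $b_y$ is the sum of $d_y$ over the ring of plaquettes around $\Lambda$. The same statements hold a.s.\ for $U'$ and $y'$. Taking $\tilde y=y'(U')$ in the first case and $\tilde y=y(U)$ in the second, and adding, we obtain
\begin{multline}\label{aw}
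\{V(y(U),U')-V(y(U),U)\}+\{V(y'(U'),U)-V(y'(U'),U')\}\\
\le b_y(U)+b_{y'}(U').
\end{multline}
By the ergodic theorem, the right side divided by $m$ converges in probability to a constant independent of $K$.

The first brace is the sum of $(-1)^{|U\cap D|}y_D$ over the cells $D\subset\Lambda$ with $|A\cap D|$ odd. It differs from $\sum_{v\in A}r_y(U,v)$ by at most
\[
\sum_{v\in A}\sum_{D\ni v}y_D\,{\bf 1}\{D\not\subset\Lambda\ \text{or}\ |A\cap D|\ge2\},
\]
whose mean is $o(\delta m^2)$ by dominated convergence. Since $\delta m^2=Km\to\infty$, truncation of $r_y$, Chebyshev's inequality given $U$ and the ergodic theorem yield
\[
\frac1{Km}\sum_{v\in A}r_y(U,v)\to\E\,g(U)r_y(U,0)
\]
in probability. Conditioning on $U'$ instead, and using the density bound, the second brace divided by $Km$ tends to $\E\,g(U^0)r_{y'}(U,0)=\E\,g(U)r_{y'}(U^0,0)$. So eq.~(\ref{aw}) bounds $K\alpha$ by a constant for every $K$, which is impossible.\fin

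\head{Setting for Theorem 1.}
Suppose that $S_\varepsilon(L_k,T_k)\le C$ along a subsequence. Put the origin at a uniformly random site. Pass to a further subsequence along which the frustrated set $U$, the broken set $M$ and the thermal probabilities $\langle{\bf1}_{e\in M}\rangle$ converge jointly in law.

The limit is translation invariant, $U$ consists of independent fair bits, and $M$ is a $U$-join. Since $T_k\to0$, no flip of finitely many spins lowers the number of broken bonds.

Define the \emph{cost} of a bond as $\PP(e\in M\mid U)$, and the cost of a set of bonds as the sum. Let $\sigma(i)$ be the number of sites joined to the site $i$ by a path of cost at most $\varepsilon/4$. By Markov's inequality given $U$, the thermal probabilities on such a path add up to less than $\varepsilon/2$ with probability at least $1/2$. This is an open condition, and in a finite sample it forces $|\langle s_is_j\rangle|>1-\varepsilon$ for the two ends. Fatou's lemma gives
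\begin{equation}\label{hyp}
\E\,\sigma(i)\le2C .
\end{equation}
Lemmas 2--4 are consequences of this assumption.

\head{Lemma 2.}
\emph{(a) The probability that $B_{3\ell}$ contains a self-avoiding path with $\ell$ sites and cost at most $1$ tends to $0$ as $\ell\to\infty$. (b) A.s., finitely many circuits of cost at most $1$ surround each plaquette. (c) Every tight packing has integrable depth.}

\head{Proof.}
Let $q=\lfloor4/\varepsilon\rfloor+1$. A path as in (a) splits into at most $q$ pieces of cost at most $\varepsilon/4$. It therefore has at least $\ell/q$ sites with $\sigma(i)\ge\ell/q$, and so $W_\ell\ge1$, where
\[
W_\ell=\frac q\ell\,\#\{i\in B_{3\ell}:\sigma(i)\ge\ell/q\}.
\]
Now $\E W_\ell=O\big(\ell\,\PP(\sigma\ge\ell/q)\big)$. By eq.~(\ref{hyp}), this tends to $0$ and is summable over $\ell=2^k$. This proves (a). It also proves (b), since a circuit around $0$ with length in $[\ell,2\ell)$ lies in $B_{3\ell}$.

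In a tight packing, the boundary of each cell $D\ni0$ of positive weight has cost at most $1$ and contains a circuit around $0$. Choose one such circuit and give it the weight $y_D$. Each site then carries weight at most $2$, so the circuits with length in $[\ell,2\ell)$ have total weight at most $2W_\ell$. Hence $d_y(0)\le2\sum_kW_{2^k}$, and likewise at other plaquettes.\fin

Let $\lambda(v)$ be the infimum of the costs of the circuits around $v$, and put $\G(U)=\{v:\lambda(v)>0\}$. By (b) and planar duality, $v\in\G$ if and only if an infinite dual path of bonds of positive cost starts at $v$. Such a path lies in $\G$. Also by (b), a large enough box is surrounded by no circuit of zero cost. Thus $\G\neq\emptyset$ a.s.

\head{Lemma 3.}
\emph{There is a tight packing $y$, covariant under all translations, with $\theta:=\PP(v\in\G,\ d_y(v)<1)>0$.}

\head{Proof.}
Consider the packings that are covariant under all translations and give weight only to odd cells. Let $m_0$ be the mean number of bonds of $M$ per plaquette. By translation invariance,
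\[
m_0\ge\E\sum_{D\ni0}y_D\frac{|M\cap\partial D|}{|D|}\ge\E\sum_{D\ni0}\frac{y_D}{|D|}=:{\rm val}(y),
\]
and equality throughout means that $y$ is tight. These packings form a compact set under weak-$*$ convergence of each $y_D$. The value is continuous on it, because finitely many shapes have $|\partial D|\le k$ and the others contribute at most $2/k$.

In an $n\times n$ box of plaquettes, $M$ is a minimum $X$-join for a set $X$ that agrees with $U$ off the rim. Apply Seb\H o's theorem to $Y=X^u$, with $u$ on the rim. The basins not containing $u$ are as numerous as the bonds of $M$ in the box. At most $4n$ of them meet the rim, since each of those has an edge of the rim in its boundary. The rest are odd cells with disjoint boundaries. Tile the plane with such boxes, average over shifts of the tiling, and take the conditional expectation given $U$. The result has value at least $m_0-O(1/n)$. By compactness, the value $m_0$ is attained.

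Among the packings of value $m_0$, choose one that minimizes the lower semicontinuous quantity $I(y)=\E\sum_{D\ni0}y_D|D|^{-1/2}$. It is finite because $|D|^{1/2}\le|\partial D|$. The standard uncrossing argument \cite{Schrijver} shows that its cells of positive weight are nested or disjoint. In detail, suppose that two cells $D,D'$ that are neither both have weight at least $2t>0$ with positive probability. One of the pairs $(D\cap D',D\cup D')$ and $(D\setminus D',D'\setminus D)$ consists of two odd sets. At every translate where the event occurs, move weight $t$ from $D$ and $D'$ to an odd component of each set of that pair. No load increases, and the value is unchanged. But $I$ decreases, because the square root is strictly increasing and strictly concave.

Now take $v\in\G$ and an infinite path in $\G$ starting there. If $d_y(v)>0$, the cells of positive weight containing $v$ form a chain of finite total weight. Choose $D$ in this chain so that the larger ones have total weight less than $1/2$. Let $zz'$ be a step of the path that leaves $D$. A cell containing both $z$ and $z'$ strictly contains $D$, and the cells containing exactly one have total weight at most $1$. So $d_y(z)+d_y(z')<2$. Thus $\G$ a.s.\ contains a plaquette of depth less than $1$.\fin

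Fix this $y$, and call $v$ \emph{good} if $v\in\G$ and $d_y(v)<1$. By translation invariance, good plaquettes occur in both colors. We now use the black ones to build a packing with a large response at the white ones.

\head{Lemma 4.}
\emph{There is a tight packing $y'$ such that $r_{y'}(U^0,0)\ge1$ a.s.\ on the event $0\in\G(U)$.}

\head{Proof.}
Given $\zeta>0$, approximate goodness by a translation-covariant property, being a \emph{candidate}, that depends on $U$ only within some distance $a$. We choose it so that
\[
\E\,(1+d_y(v))\,{\bf1}\{v\text{ is good or a candidate, but not both}\}\le\zeta .
\]
Mark each black plaquette independently with probability $\eta$, and call the marked candidates \emph{sinks}. Let $\Lambda$ be an $n\times n$ box, chosen uniformly among the $2\Z^2$-translates of a fixed one that contain the origin. Identify all sinks in $\Lambda$ to one vertex $u$. The resulting graph is bipartite.

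Call a set of its edges \emph{admissible} if, outside the sinks, it has odd degree exactly on $U$. Let $\tau^*(U)$ be the minimum size of such a set. Keeping the sinks fixed, put
\[
f(v)=\tau^*(U^v)-\tau^*(U).
\]
This is $h-h(u)$ for the function $h$ of Seb\H o's theorem, where $Y$ agrees with $U$ outside the sinks. Given $U$, the function $f$ is independent of $M$. Below, ``with high probability'' refers to the limit $n\to\infty$, then $\eta\to0$, then $\zeta\to0$.

\emph{Step 1: the sinks save little energy.}
Let $M_\Lambda$ be the part of $M$ in $\Lambda$. Its symmetric difference with a minimum admissible set splits into cycles and paths, the paths having distinct ends at sinks or on the rim. Put $w=-1$ on $M$ and $w=1$ elsewhere. For each such piece $P$, tightness gives
\[
w(P)\ge\sum_Dy_D\,w(P\cap\partial D).
\]
Here $w(P\cap\partial D)\ge-1$, and it is nonnegative when $|P\cap\partial D|$ is even. So cycles have $w\ge0$, and a path from $z$ to $z'$ has $w\ge-d_y(z)-d_y(z')$.

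If both ends are good sinks, then $w>-2$. Both are black, so $w$ is even, and therefore $w\ge0$. It follows that $|M_\Lambda|-\tau^*(U)$ is at most the sum of $1+d_y$ over the rim and over the sinks that are not good. The mean of this sum is at most $\zeta\eta n^2+O(n)$.

Call $e\in M_\Lambda$ \emph{faulty} if the basin $D$ with $e\in\partial D$ contains $u$ or has a second bond of $M$ in its boundary. Summing over basins,
\[
\sum_D\big(|M\cap\partial D|-{\bf1}\{u\notin D\}\big)=|M_\Lambda|-\tau^*(U).
\]
Changing $O(n)$ bonds, on the rim and on a path to a sink, makes $M_\Lambda$ admissible. An admissible set meets $\partial D$ whenever $u\notin D$, so only $O(n)$ terms equal $-1$. Every other term is at least half the number of faulty bonds in $\partial D$. The mean number of faulty bonds is thus at most $2\zeta\eta n^2+O(n)$.

\emph{Step 2: for fixed $v$, with high probability $v\in\G$ implies $f(v)\le0$.}
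Fix $K$ and put $\rho=\lceil K\eta^{-1/2}\rceil$. Except with probability at most $e^{-\theta K^2}+o(1)$, there is a sink $z$ in $v+B_\rho$.

Let $D_0$ be the component of $\{f\le0\}$ that contains $u$. Every bond of $M\cap\partial D_0$ is faulty. By Step 1 and conditional independence, the part of $\partial D_0$ in $v+B_{3\rho}$ has mean cost $O(K^2\zeta)$ once $n\to\infty$. With high probability its cost is at most $\sqrt\zeta$.

If $f(v)>0$, a shortest dual path from $v$ to $z$ crosses $\partial D_0$ an odd number of times. The set $\partial D_0$ splits into circuits and paths that end at the border of $\Lambda$, and one of these is crossed an odd number of times. Either it contains a self-avoiding path of $\rho$ sites inside $v+B_{3\rho}$, or it is a circuit in that box surrounding $v$ or $z$.

The first case has vanishing probability by Lemma 2(a). In the second, $\lambda(v)\le\sqrt\zeta$ or $\lambda(z)\le\sqrt\zeta$. Now $\PP(0<\lambda(v)\le\sqrt\zeta)\to0$. Also, the mean number of sinks in $v+B_\rho$ with $\lambda\le\sqrt\zeta$ is at most
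\[
O(K^2)\,\big(\zeta+\PP(0<\lambda\le\sqrt\zeta)\big)\to0 .
\]
Letting $K\to\infty$ proves the claim.

\emph{Step 3: the limit.}
With high probability no mark lies in $B_a$. Then $U$ and $U^0$ have the same sinks, and their values of $f(0)$ are opposite. These values are odd, since $0$ is white. As $U^0$ has the law of $U$, Step 2 shows that with high probability
\begin{equation}\label{up}
0\in\G(U^0)\ \Longrightarrow\ f(0)\ge1 .
\end{equation}
Since $\G\ne\emptyset$, Step 2 bounds $f(0)$ above in probability, and the sign reversal bounds it below. So $(U,M,f)$ converges in law along a suitable sequence of parameters.

The law of $(U,M)$ is fixed, and its measurable functions can be approximated by local ones. The limit therefore inherits the conditional independence, the implication (\ref{up}), and the bound $f\le0$ on $\G$. Sinks and faulty bonds disappear from every fixed box. Hence finite contours obey (C2) with $Y=U$, and by (C1) every contour contains at most one bond of $M$.

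By conditional independence every contour has cost at most $1$, so $f$ is tame by Lemma 2. An infinite path in $\G$ contains a free plaquette, so the height $c$ of the free plaquettes satisfies $c\le0$. Therefore
\[
\sum_{\gamma:\,0\in\ins\gamma}(-1)^{|U\cap\ins\gamma|}=f(0)-c\ge f(0).
\]
Let $y'_D(U)$ be the conditional probability that $D$ is the interior of a contour. This is a tight packing. By (\ref{up}), $r_{y'}(U,0)\ge1$ when $0\in\G(U^0)$. Exchange $U$ and $U^0$.\fin

\head{Proof of Theorem 1.}
With probability $\theta>0$ the origin is good. Then $r_y(U,0)\ge-d_y(0)>-1$ and $r_{y'}(U^0,0)\ge1$. By Lemma 2(c), this contradicts Lemma 1.\fin

Theorem 2 needs a separate argument, because a bond that is broken in only a tiny fraction of the ground states already fails to be rigid.

\head{Setting for Theorem 2.}
For even $L$ the dual torus is bipartite. Call a bond \emph{$X$-intact} if it belongs to no minimum $X$-join, and let $R(X)$ be the largest distance reached from a given site along such bonds. Reversing the couplings across the two seams of the torus gives four equiprobable samples with the same frustrated set $X$. Every $X$-join is the broken set of a configuration in one of them, so in at least one the ground states are minimum $X$-joins. Hence $[R_L]\ge\E R(X)/4$, with $X$ uniform among sets of even size. Suppose that $\E R(X)\le C$ along a subsequence.

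Now let $U$ be uniform among sets of odd size, and put $h_U(v)=\tau(U^v)$. Let $M$ be a uniformly chosen minimum $U^u$-join, for a uniformly random $u$. Take a joint subsequential limit in law of $U$, $M$, the gradients of $h_{U\triangle A}$ for all finite $A$ of even size, and the $U^v$-intact sets for all $v$. In the limit $U$ consists of independent fair bits and $M$ is a $U$-join.

Let $a_j$ be the limiting probability that $R\ge j$, so that $\sum_{j\ge1}a_j\le C$. By (C1), the contour through a given bond reaches distance $j$ with probability at most $2a_j$. A contour around $v$ crosses the horizontal half-line from $v$ at some distance $j$, and reaches distance $j$ from that crossing. So $h_U$ is tame, and the number of contours around $v$ is integrable. In the same way, the probability that an intact circuit surrounds $B_m$ tends to $0$ as $m\to\infty$.

Let $F$ be $h_U$, normalized to vanish on free plaquettes. By (C2),
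\begin{equation}\label{F}
F(v)=\sum_{\gamma:\,v\in\ins\gamma}(-1)^{|U\cap\ins\gamma|}.
\end{equation}
A pair $(U,F)$ is \emph{regular} if $F$ is tame and obeys eq.~(\ref{F}). Let $\pi$ be the law of $(U,F)$, which is translation invariant. Let $\pi_U$ and $\mu_U$ be the conditional laws of $F$ and of $M$ given $U$. A join \emph{fits} $F$ if it has at most one bond on each contour. By Seb\H o's theorem, $M$ fits $F$.

The next lemma says that reversing one frustration can be absorbed locally. Its first step is related to Kita's results on distances from different roots \cite{Kita}.

\head{Lemma 5.}
\emph{Let $\mathcal N$ be a $\pi$-null Borel set. For $\pi$-almost every $(U,F)$ there is a height function $F^*$, equal to $F$ outside a finite set, with $F^*(0)=-F(0)$ and $(U^0,F^*)\notin\mathcal N$.}

\head{Proof.}
\emph{Step 1: two reversals.}
On the torus, let $|Y|$ be odd. Suppose that the contours of $h_Y$ crossing a fixed path from $x$ to $z$ lie in a planar box. Then
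\begin{equation}\label{cut}
\tau(Y^{uxz})-\tau(Y^u)\ge\sum_{\gamma\text{ separating }x,z}(-1)^{|Y^u\cap\ins\gamma|}.
\end{equation}
To see this, split each basin boundary into those contours and a remainder. This partitions the bonds into cuts, each containing at most one bond of a minimum $Y^u$-join. So $\tau(Y^u)$ is the number of these cuts that are odd for $Y^u$. Reversing $x$ and $z$ changes the parity only of the separating contours, and a join meets every odd cut.

In the limit, let $F'$ be the normalized height function of $U^{0x}$, so that $(U^{0x},F')$ has law $\pi$. Call $x$ \emph{usable} if it is free for $F$ and starts an infinite dual path of bonds that are not $U^0$-intact. Suppose that $x$ is usable and that no contour of $F'$ surrounds both $0$ and $x$.

On the torus, $F(x)-F(0)$ and $F'(0)-F'(x)$ both equal $\tau(U^x)-\tau(U^0)$. Hence
\[
k:=F(0)+F'(0)=F(x)+F'(x)=F'(x).
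\]
By Seb\H o's theorem with $Y=U^{0x}$ and $u=x$, the path from $x$ cannot leave $\{F'\le F'(x)\}$. It contains a plaquette that is free for $F'$, so $k\ge0$.

Let $z\neq0,x$ lie outside all contours of $F$ and $F'$ that surround $0$ or $x$. Apply eq.~(\ref{cut}) with $(Y,u)=(U,0)$ to the pair $x,z$, and with $(Y,u)=(U^{0x},x)$ to the pair $0,z$. This gives
\[
F'(z)-F'(x)\ge F(x)+F(z),\qquad F(z)-F(0)\ge F'(0)+F'(z),
\]
that is, $k\le F'(z)-F(z)\le-k$. So $k=0$, $F'(0)=-F(0)$, and $F'(z)=F(z)$ for all such $z$.

\emph{Step 2: sending $x$ to infinity.}
Suppose that the lemma fails on a compact set $Q$ with $\pi(Q)>0$. For large $m$, any given translate of $B_m$ is left by an infinite path of non-intact bonds with probability close to $1$. The first free plaquette of that path is usable. With probability close to $1$ it lies within a fixed distance, uniformly in the translate. So there are $p>0$ and arbitrarily distant $x$ with
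\[
\PP\big((U,F)\in Q,\ x\text{ usable}\big)\ge p .
\]
Choose $\rho$ so that all contours of $F$ and $F'$ around $0$ lie in $B_\rho$, except with probability $p/4$. This choice does not depend on $x$.

Let $Q^*$ consist of the pairs $(U^0,F^*)$ where $(U,F)\in Q$ and $F^*$ is a height function equal to $F$ off $B_\rho$, with $F^*(0)=-F(0)$. This set is compact and contained in $\mathcal N$. So for some $\ell>\rho$, the pairs that agree in $B_\ell$ with a member of $Q^*$ have $\pi$-measure less than $p/4$.

For distant $x$, the probability that a contour of $F'$ surrounds both $x$ and a plaquette of $B_\ell$ is less than $p/4$. By Step 1, $(U^{0x},F')$ then agrees in $B_\ell$ with a member of $Q^*$ with probability at least $p/2$. This is a contradiction.\fin

\head{Lemma 6.}
\emph{For almost every $U$, let $F,G$ be drawn from $\pi_U$ and $M$ from $\mu_U$, independently. Then a.s.\ $M$ fits $F$, and $|F-G|\le1$ everywhere.}

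\head{Proof.}
\emph{Step 1: $M$ fits $F$.}
The resampled join has at least one bond on each odd contour. It has the same density as the original join, which has one bond on each odd contour and none on the others. By translation invariance, it fits $F$.

\emph{Step 2: a join $M'$ drawn from $\mu_{U^v}$ also fits $F$.}
Take $v=0$. Apply Lemma 5 to the null set of pairs that are not regular, or for which a sample of $\mu_U$ is not a.s.\ a $U$-join that fits. Then $M'$ fits the resulting $F^*$.

Let $\Gamma$ and $\Gamma^*$ be the contours of $F$ and of $F^*$ that are not common to both, or that surround $0$. They cover the same finite set $E$ of bonds. In $\Gamma$, exactly $|M\cap E|$ contours are odd for $U$. By eq.~(\ref{F}), exactly $|M\cap E|+F(0)$ are odd for $U^0$. So
\[
|M'\cap E|\ge|M\cap E|+F(0),
\]
with equality only if $M'$ fits $F$. The same count for $\Gamma^*$ gives $|M\cap E|\ge|M'\cap E|+F^*(0)$. Since $F^*(0)=-F(0)$, equality holds.

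Thus, for every $v$, there is a $U^v$-join $M_v$ that fits both $F$ and $G$.

\emph{Step 3: overlaps are odd.}
Let $D$ and $D'$ be interiors of contours of $F$ and $G$, both odd for $U$, with a common plaquette $z$. Both are even for $U^z$, so $M_z$ avoids their boundaries. Then $D\cap D'$ is even for $U^z$ and odd for $U$. Hence $M$ has an odd number of bonds in $\partial(D\cap D')$.

\emph{Step 4: comparison along a path.}
The set $M\triangle M_v$ has odd degree only at $v$, so it contains an infinite self-avoiding path $x_0=v,x_1,\ldots$ Give its bonds weight $-1$ if they are in $M$, and $+1$ otherwise.

The path crosses each contour $\gamma$ around $v$ exactly once, with weight $(-1)^{|U\cap\ins\gamma|}$. Any other contour that it meets is odd and is crossed exactly twice, with opposite weights. The path lies inside such a contour during an interval of steps. Let $w_\gamma$ be the weight of the entering bond. Computing the weight of the first $j$ bonds from the contours of $F$, and again from those of $G$, we get for large $j$
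\begin{equation}\label{ray}
G(v)-F(v)=\sum_{\gamma\text{ of }F:\ x_j\in\ins\gamma}w_\gamma\ -\sum_{\gamma\text{ of }G:\ x_j\in\ins\gamma}w_\gamma .
\end{equation}

Suppose that $G(v)-F(v)\ge2$. Select the intervals of $F$ that are left through a bond of $M$, and the intervals of $G$ that are entered through a bond of $M$. By eq.~(\ref{ray}), every large $j$ lies in at least two selected intervals.

Selected intervals are nested or disjoint. Within one family this is inherited from the contours. Suppose instead that an interval of $F$ and one of $G$, with interiors $D$ and $D'$, overlap without being nested. The only possible bonds of $M$ in $\partial(D\cap D')$ are the exit from $D$ and the entrance to $D'$. Both belong to it if the interval of $F$ starts first, and neither does otherwise. Either case contradicts Step 3.

Take the largest selected interval containing a large $j$, and let $k$ be its last index. Two selected intervals contain $k$, and by maximality both end there. A bond lies on only one contour of each family, so one interval comes from $F$ and the other from $G$. The first says that the bond $x_kx_{k+1}$ is in $M$, and the second says that it is not. Hence $G-F\le1$, and by symmetry $|F-G|\le1$.\fin

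\head{Proof of Theorem 2.}
The free plaquettes of $F$ are all white or all black. We call this color the type of $F$. Two functions of the same type differ by even numbers, so by Lemma 6 the law $\pi_U$ is carried by at most one function of each type.

The conditional probability of the white type is invariant under translations of $U$ by $2\Z^2$, and is therefore a.s.\ constant. A unit translation exchanges the types, so the constant is $1/2$. Thus $\pi_U$ consists of two atoms $F_U^{\rm w}$ and $F_U^{\rm b}$. Giving weight $1$ to the interiors of their contours defines two tight packings with integrable depth. By eq.~(\ref{F}), their responses are $F_U^{\rm w}$ and $F_U^{\rm b}$.

Apply Lemma 5 to the null set where $F\notin\{F_U^{\rm w},F_U^{\rm b}\}$. A finite change preserves the type, so $F^{\rm w}_{U^0}(0)=-F^{\rm w}_U(0)$ and $F^{\rm b}_{U^0}(0)=-F^{\rm b}_U(0)$. Lemma 1, used in both orders, now gives $F^{\rm w}_U(0)=F^{\rm b}_U(0)$. But the left side is even and the right side is odd.\fin

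\section{Conclusions}

The zero-temperature singularity of the square-lattice $\pm J$ model, inferred in Ref.~\cite{RNRV} from small samples, has been established as a theorem. The susceptibility diverges as $T\to0$ in the thermodynamic limit, and pairs of almost solidary spins suffice to make it diverge. No bound $[\langle s_is_j\rangle^2]\le C|i-j|^{-2-\delta}$ with $\delta>0$, and hence no exponential bound, holds uniformly in size and temperature. On even periodic lattices the exact CSS have diverging mean size, even if the largest of them occupies a vanishing fraction of the sample.

The mechanism is a parity obstruction. In a short-range paramagnet, the energy needed to reverse one frustration would be a local quantity, even on one color of plaquettes and odd on the other. The symmetry of the disorder allows both choices, and in two dimensions the Imry-Ma argument forbids their coexistence.

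The proofs use compactness and give no rate of divergence. They neither confirm nor exclude the value $\nu=2.63\pm0.20$ of Ref.~\cite{RNRV}, and they do not prove the long-range order at $T=0$ found numerically in Refs.~\cite{Jorg,THM}. To complete the statement $T_c=0$, it remains to show that $\chi$ is finite at every positive temperature.

\begin{thebibliography}{99}
\bibitem{EA} S.F. Edwards and P.W. Anderson, J. Phys. F {\bf 5}, 965 (1975).
\bibitem{HY} A.K. Hartmann and A.P. Young, Phys. Rev. B {\bf 64}, 180404(R) (2001).
\bibitem{Houdayer} J. Houdayer, Eur. Phys. J. B {\bf 22}, 479 (2001).
\bibitem{RNRV} F. Rom\'a, F. Nieto, A.J. Ramirez-Pastor and E.E. Vogel, \emph{Novel order parameter to describe the critical behavior of Ising spin glass models}, arXiv:cond-mat/0506767.
\bibitem{Barahona} F. Barahona, R. Maynard, R. Rammal and J.P. Uhry, J. Phys. A {\bf 15}, 673 (1982).
\bibitem{Hartmann} A.K. Hartmann, Phys. Rev. B {\bf 77}, 144418 (2008).
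\bibitem{Roma10} F. Rom\'a, S. Risau-Gusman, A.J. Ramirez-Pastor, F. Nieto and E.E. Vogel, Phys. Rev. B {\bf 82}, 214401 (2010).
\bibitem{Jorg} T. J\"org, J. Lukic, E. Marinari and O.C. Martin, Phys. Rev. Lett. {\bf 96}, 237205 (2006).
\bibitem{THM} C.K. Thomas, D.A. Huse and A.A. Middleton, \emph{Zero and low temperature behavior of the two-dimensional $\pm J$ Ising spin glass}, arXiv:1103.1946.
\bibitem{Chatterjee} S. Chatterjee, \emph{Spin glass phase at zero temperature in the Edwards-Anderson model}, arXiv:2301.04112.
\bibitem{BT} N. Berger and R.J. Tessler, \emph{No percolation in low temperature spin glass}, arXiv:1610.02647.
\bibitem{Sebo} A. Seb\H o, J. Combin. Theory Ser. B {\bf 49}, 10 (1990).
\bibitem{IM} Y. Imry and S.-K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).
\bibitem{ACHP} I. Ayuso Ventura, L. Chiarini, T. Helmuth and E. Powell, \emph{Imry-Ma phenomenon for the hard-core model on $\Z^2$}, arXiv:2601.05798.
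\bibitem{Kita} N. Kita, \emph{Tight cuts in bipartite grafts I: Capital distance components}, arXiv:2202.00192.
\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency} (Springer, Berlin, 2003).
\end{thebibliography}
\end{document}
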